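# Optimal approximate inverse scattering at fixed energy in dimensions $d\ge2$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We reconstruct a potential $v$ on $\mathbb R^d$, $d\ge2$, from a $d$-dimensional part of its scattering amplitude at one energy $E$, by a Lipschitz stable iteration. If $|\hat v(p)|\le N(1+|p|)^{-\mu}$ and $v$ is integrable (or $\hat v$ is Hölder continuous), the uniform error is $O(E^{-(\mu-d)/2})$ for $\mu>d$. The error in $\hat v(p)$ is $O(E^{-(\mu+1-d/2)})$ for $|p|\le2\tau\sqrt E$, $\tau<1$, $\mu>d-2$. No method improves either rate, and in the first case we find the exact asymptotic constant. The lower bounds rest on a construction of nonzero real Schwartz potentials transparent at a fixed energy in every dimension $d\ge2$. For $d=3$ this solves a problem stated by Grinevich and Novikov.

## 1. Introduction

The subject of this paper is the equation
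$$-\Delta\psi+v(x)\psi=E\psi,\qquad x\in\mathbb R^d,\quad d\ge2,\quad E>0,\tag{1.1}$$
with a real or complex potential $v$. Put $\hat v(p)=(2\pi)^{-d}\int e^{ipx}v(x)\,dx$, and fix $\mu>d-2$ and $0<\alpha\le1/2$. We write $v\in\mathcal V_N$ if
$$|\hat v(p)|\le N(1+|p|)^{-\mu},\qquad p\in\mathbb R^d,\tag{1.2}$$
and at least one of the following conditions holds:
$$\|v\|_{L^1}\le N,\tag{1.3a}$$
$$|\hat v(p)-\hat v(p')|\le N|p-p'|^\alpha\quad\text{for }|p-p'|\le1.\tag{1.3b}$$
Every $v$ in the Sobolev space $W^{n,1}(\mathbb R^d)$, $n>d-2$, belongs to some $\mathcal V_N$ with $\mu=n$. We denote by $W^{n,1}_s$ the same space with the weight $(1+|x|^2)^{s/2}$.

Let $f$ be the scattering amplitude of (1.1), see Section 2. Put
$$\mathcal M_E=\{(k,l)\in\mathbb R^d\times\mathbb R^d:\ k^2=l^2=E\},\qquad \mathcal B_\rho=\{p\in\mathbb R^d:\ |p|\le\rho\}.$$

**Problem 1.** Recover $v\in\mathcal V_N$ stably, and with the least possible error, from $f$ on $\mathcal M_E$ for a single $E$.

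In the Born approximation $f(k,l)\approx\hat v(k-l)$, the data give $\hat v$ on $\mathcal B_{2\sqrt E}$. Discarding the remaining frequencies produces a uniform error $O(E^{-(\mu-d)/2})$ if $\mu>d$.

For the nonlinear problem, exponentially decaying real potentials are uniquely determined when $d\ge3$ [No1], but exact inversion is exponentially unstable [Ma]. The following stable approximate reconstructions are known.

For $d=2$ and $v\in W^{n,1}_s$, $s>0$, the uniform error $O(E^{-(n-2)/2})$ was obtained in [No2].

For $d=3$, the $\bar\partial$-method of [No3] gives the uniform error $O(E^{-(n-3-\varepsilon)/2})$ for $v\in W^{n,1}_s$, $s>0$. This is a consequence of Theorem 1 of [No3]. That theorem assumes $\mu\ge2$ and a weighted form of (1.3b), and gives an approximation $u$ such that
$$\sup_{|p|<2\tau\sqrt E}(1+|p|)^{\mu_0}|\hat v(p)-u(p)|=O(E^{-(\mu-\mu_0)/2}),\qquad 2\le\mu_0\le\mu,\tag{1.4}$$
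for $\tau$ small in terms of $N$. The stability proved there is of Hölder type.

For all $d\ge2$ and compactly supported $v\in W^{n,1}$, the iteration of [No4] uses non-overdetermined data. It gives errors $O(E^{-\alpha_j})$ with $\alpha_j\uparrow(n-d)/(2d)$; see also [BCR], [AHN]. A related recent result is the Lipschitz stability of band-limited differences of potentials from high-frequency boundary data [LST].

In the present work we solve Problem 1 with optimal rates for all $d\ge2$. The procedure has three steps.

1. For each $p\in\mathcal B_{2\sqrt E}$ we take one value $g(p)=f(k,l)$ with $k-l=p$.
2. From $g$ we find $u$ by iterating the nonlinear equation (3.2), in which the energy is moved slightly into the complex plane.
3. We take $u$ as the approximation to $\hat v$, and its inverse Fourier transform as the approximation to $v$.

For $d=3$ this replaces the right-hand side of (1.4) by
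$$O\big(E^{-(\mu-\mu_0)/2-(\mu-1)/2}\big),$$
for every $\tau<1$, $\mu>1$ and $\mu_0\ge0$. For $v\in W^{n,1}$, $n>d$, the uniform error is $O(E^{-(n-d)/2})$, with no loss of $\varepsilon$ and no weight. The dependence on the data is Lipschitz, with constant tending to $1$ as $E\to\infty$.

We also show that no method gives better rates. For this we need potentials with $f\equiv0$ on $\mathcal M_E$, called transparent. The three-dimensional examples of Newton [Ne] and Sabatier [Sa] decay like $|x|^{-3/2}$. Real radial Schwartz examples for $d=2$ were found in [GN1], and by separation of variables these also serve in even dimensions. Complex examples are easily obtained by supporting $\hat v$ in a half-space [LM]. The existence of rapidly decaying transparent potentials for $d=3$ is stated as open in [GN2, Section 2], where the real case is at issue. We construct real Schwartz examples for all $d\ge2$.

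Several ingredients come from earlier work. The choice of data in step 1, and the subtraction of the nonlinear part computed from the current approximation, come from [No4]. The truncation in (3.2) is modelled on formula (8.7) of [No3]. Weighted estimates of the Born series in momentum space go back to [F], [ER]. Invisible scatterers for finitely many directions were constructed by a fixed-point argument in [BCN].

Section 2 treats the direct problem. The reconstruction is developed in Sections 3 and 4, and transparent potentials are constructed in Section 5. The main theorems are collected in Section 6. Sections 7–10 contain the remaining proofs.

## 2. Scattering data and preliminary estimates

Put $\lambda=\sqrt E$ and fix $\sigma$ with $0<\sigma<\min(1,\mu-d+2)$. Positive constants $C,c$ depend only on $d,\mu,\alpha,\sigma$, unless indicated otherwise. All functions are Borel.

Let $w_\nu(p)=(1+|p|)^{-\nu}$. For kernels $A(k,l)$, $B(k,l)$ and a multiplier $L(m)$ put
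$$(ALB)(k,l)=\int A(k,m)L(m)B(m,l)\,dm,$$
$$\|A\|_\nu=\sup_{k,l}\frac{|A(k,l)|}{w_\nu(k-l)},\qquad [L]_\mu=\sup_a\int w_\mu(m-a)|L(m)|\,dm .$$
A function $u(p)$ used as a kernel stands for $u(k-l)$. Separating the cases $|a|\le|a'|$ and $|a|>|a'|$, we get
$$w_\mu(a)w_\nu(a')\le2^\nu w_\nu(a+a')\big(w_\mu(a)+w_\mu(a')\big),\qquad 0\le\nu\le\mu .$$
Hence
$$\|ALB\|_\nu,\ \|BLA\|_\nu\le2^{\nu+1}[L]_\mu\|A\|_\mu\|B\|_\nu,\qquad0\le\nu\le\mu.\tag{2.1}$$

Let $K_\varepsilon(m)=(m^2-E-i\varepsilon)^{-1}$. The scattering amplitude is defined by the equation
$$f(k,l)=\hat v(k-l)-\int\frac{f(k,m)\,\hat v(m-l)}{m^2-E-i0}\,dm,\tag{2.2}$$
solved by successive approximations:
$$f=\sum_{n\ge0}(-1)^n\lim_{\varepsilon\downarrow0}\hat v(K_\varepsilon\hat v)^n.\tag{2.3}$$
Lemma 3 below justifies (2.3) at high energies.

For $D\ge0$ define
$$b(D)=\int_{1+D}^\infty\frac{t^{d-2-\mu}}{t+\lambda}\,dt .$$
This function decreases. For $E\ge9$ we have directly
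$$b(D/2)\le Cb(D),\qquad b(D)\le CD^{d-2-\mu},\qquad b(2\lambda)\ge c\lambda^{d-2-\mu}.\tag{2.4}$$
The inequality $t+\lambda\ge t^{1-\sigma'}\lambda^{\sigma'}$ gives
$$b(0)\le C_{\sigma'}\lambda^{-\sigma'}\quad\text{for all }0<\sigma'<\min(1,\mu-d+2).\tag{2.5}$$

**Lemma 1.** *Let $E\ge9$, $0<\varepsilon\le1$, $0\le D\le2\lambda$ and $a\in\mathbb R^d$. Then*
$$\int_{|m-a|\ge D}w_\mu(m-a)|K_\varepsilon(m)|\,dm\le C\ln(E/\varepsilon)\,b(D).\tag{2.6}$$
*Moreover, $L_s(m)=-is(m^2-E-is)^{-2}$ satisfies $[L_s]_\mu\le Cb(0)$ for $0<s<1$.*

From now on, except in Sections 5 and 9, we assume that
$$E\ge9,\qquad N\le c_0E^{\sigma/2},\tag{2.7}$$
where $c_0=c_0(d,\mu,\alpha,\sigma)$ is sufficiently small. Put
$$\Lambda=\ln^2E,\qquad K=K_{e^{-\Lambda}},\qquad G=2Nw_\mu .$$
For $\|u\|_\mu\le N$ and for $z\ge0$ define
$$F_u=\sum_{n\ge0}(-1)^nu(Ku)^n,\qquad Q_u=F_u-u,$$
$$Sz=G|K|z+z|K|G+G|K|z|K|G .$$
No continuity of $u$ is required here. This is the purpose of the complex shift of the energy.

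**Lemma 2.** *There is a number $\eta=CN\Lambda b(0)$ such that, for $\|u\|_\mu,\|u'\|_\mu\le N$ and $0\le\nu\le\mu$,*
$$|F_u|\le G,\qquad|Q_u-Q_{u'}|\le S|u-u'|,\qquad\|Sz\|_\nu\le\eta\|z\|_\nu .\tag{2.8}$$

By (2.5) and (2.7),
$$\eta\Lambda\le CNE^{-\sigma/2}\le1/2.\tag{2.9}$$
We can make $\eta$ smaller than any given constant by decreasing $c_0$.

**Lemma 3.** *Let $v\in\mathcal V_N$. The limits in (2.3) exist, also when the parameters in different factors tend to zero independently, and the series converges uniformly. For some $\beta=\beta(d,\mu,\alpha,\sigma)>0$,*
$$\sup_{k,l}|f-F_{\hat v}|\le CN^2e^{-\beta\Lambda}.\tag{2.10}$$

The factor $e^{-\beta\Lambda}$ decays faster than any power of $E$. Lemmas 1–3 are proved in Section 7.

## 3. Approximate finding of $\hat v$ on $\mathcal B_\rho$ from $f$ on $\Gamma_{E,\rho}$

Let $1\le\rho\le2\lambda$. Choose any Borel unit vector field $\gamma(p)$ with $\gamma(p)p=0$, and put
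$$k(p)=\frac p2+\Big(E-\frac{p^2}4\Big)^{1/2}\gamma(p),\qquad l(p)=k(p)-p .$$
Our data are the values of $f$ on the $d$-dimensional set $\Gamma_{E,\rho}=\{(k(p),l(p)):p\in\mathcal B_\rho\}\subset\mathcal M_E$:
$$g(p)=f(k(p),l(p)),\qquad p\in\mathcal B_\rho.\tag{3.1}$$
Functions on $\mathcal B_\rho$ are extended by zero. Let $\Pi_p$ be the nearest-point projection of $\mathbb C$ onto the disc $|\zeta|\le Nw_\mu(p)$. The reconstruction equation is
$$u(p)=\Pi_p\big(g(p)-Q_u(k(p),l(p))\big),\qquad p\in\mathcal B_\rho.\tag{3.2}$$

**Proposition 1.** *For every bounded function $g$, whether or not it is of the form (3.1), equation (3.2) has a unique solution $u=R(g)$ with $\|u\|_\mu\le N$. The successive approximations $u_j$ starting from $u_0=0$ satisfy $\|u_j-u\|_\mu\le N\eta^j$. In addition,*
$$\|R(g)-R(\tilde g)\|_\nu\le(1-\eta)^{-1}\|g-\tilde g\|_\nu,\qquad0\le\nu\le\mu.\tag{3.3}$$

*Proof.* The map $\Pi_p$ is $1$-Lipschitz. By (2.8), the right-hand side of (3.2) is therefore an $\eta$-contraction of the ball $\|u\|_\mu\le N$ into itself. Subtracting the equations for $g$ and $\tilde g$ gives
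$$\|u-\tilde u\|_\nu\le\|g-\tilde g\|_\nu+\eta\|u-\tilde u\|_\nu .\qquad\square$$

## 4. Estimates for $\hat v-R(g)$ on $\mathcal B_\rho$

Let $X$ be the indicator function of $\{|p|>\rho\}$. Put $b_\rho(p)=b(\rho-|p|)$ on $\mathcal B_\rho$, and $b_\rho=0$ elsewhere.

**Lemma 4.** *At all $(k,l)$ with $|k-l|\le\rho$,*
$$Sb_\rho\le C\eta\,b_\rho,\qquad SX\le CN\Lambda\,b_\rho,\qquad G|K|X|K|G\le C\eta N\Lambda\,b_\rho .$$

**Lemma 5.** *Let $\rho=2\lambda$ and $0<\tau<1$. At all $(k,l)\in\mathcal M_E$ with $|k-l|\le2\tau\lambda$,*
$$G|K|(w_\mu X)+(w_\mu X)|K|G\le C_\tau N\lambda^{d-2-2\mu}.$$

Both lemmas are proved in Section 8.

**Proposition 2.** *Let $v\in\mathcal V_N$, let $g$ be given by (3.1), and put $z=|\hat v-R(g)|$ on $\mathcal B_\rho$. Then*
$$z\le CN^2\Lambda\rho^{-\mu}b_\rho.\tag{4.1}$$
*If $\rho=2\lambda$, then also $z(p)\le C_\tau N^2\lambda^{d-2-2\mu}$ for $|p|\le2\tau\lambda$, $\tau<1$.*

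*Proof.* We have $\Pi_p\hat v(p)=\hat v(p)$ and $|\hat v-R(g)|\le z+Nw_\mu X$ on $\mathbb R^d$. So (3.2), (2.8) and (2.10) give
$$z(p)\le CN^2e^{-\beta\Lambda}+\big(Sz+NS(w_\mu X)\big)(k(p),l(p)).\tag{4.2}$$
By (2.4), the first term is at most $CN^2\rho^{-\mu}b_\rho(p)$. Also $w_\mu X\le\rho^{-\mu}X$. The number $Z=\sup_{\mathcal B_\rho}z/b_\rho$ is finite, and Lemma 4 yields
$$Z\le C\eta Z+CN^2\Lambda\rho^{-\mu}.$$
Since $C\eta\le1/2$, this proves (4.1).

Now let $\rho=2\lambda$ and $|p|\le2\tau\lambda$, and insert (4.1) into (4.2). By Lemma 4, the term $Sz$ and the double integral in $NS(w_\mu X)$ are at most $C\eta\Lambda N^2\lambda^{-\mu}b_\rho(p)$. By (2.9) and (2.4), this is at most $C_\tau N^2\lambda^{d-2-2\mu}$. The two single integrals are estimated by Lemma 5. $\square$

## 5. Transparent potentials for $E=1$ and $d\ge2$

We look for a potential $V$ with $\hat V(p)=h(p^2)$. Fix $T\ge5$, and let $\mathcal H$ be the space of real $h\in H^3(\mathbb R)$ supported in $[-1,T]$. Constants in Sections 5 and 9 may depend on $T$.

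Let $Y$ be the Banach space of functions on $\mathbb R^d$ with the norm
$$\|U\|_Y=\|U\|_{L^2(\mathbb R^d)}+\|r\mapsto U(r\,\cdot)\|_{C^{1/24}([1/2,2];\,L^2(\mathbb S^{d-1}))}.$$
The bilinear form
$$\langle U,U'\rangle=\mathrm{p.v.}\int\frac{U(m)U'(m)}{m^2-1}\,dm$$
is bounded on $Y\times Y$, because the spherical integral of $UU'$ is Hölder continuous in $r$ near $r=1$. Put
$$U_l(m)=h(|m-l|^2),\qquad(A_hU)(l)=\langle U_l,U\rangle .$$
Define $A_h^+$ in the same way with $(m^2-1-i0)^{-1}$ in place of the principal value, so that
$$(A_h^+U)(l)=(A_hU)(l)+\frac{i\pi}2\int_{\mathbb S^{d-1}}U_lU\,d\omega.\tag{5.1}$$

**Lemma 6.** *For $h\in\mathcal H$, the operators $A_h$ and $A_h^+$ are bounded on $Y$ with norms at most $C\|h\|_{H^3}$. Their values are Lipschitz functions.*

Let $\mathcal H_0$ be a closed ball about $0$ in $\mathcal H$ on which these norms are at most $1/2$. For $h\in\mathcal H_0$ and $|k|=|l|=1$ put
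$$W_k=(1+A_h)^{-1}U_k,\qquad q_h=\langle U_l,W_k\rangle.\tag{5.2}$$
The number $q_h$ is real. By $O(d)$-invariance it depends only on $t=|k-l|^2\in[0,4]$, and
$$W_k(l)=h(t)-q_h(t).$$

Suppose that $h=q_h$ on $[0,4]$. Then $W_k$ vanishes on the unit sphere, so (5.1) gives $(1+A^+_h)W_k=U_k$. This is equation (2.2), and its solution by successive approximations is the unique solution in $Y$. Therefore
$$h=q_h\text{ on }[0,4]\quad\Longrightarrow\quad f\equiv0\text{ on }\mathcal M_1.\tag{5.3}$$

To solve $h=q_h$, we must extend $q_h$ beyond $[0,4]$. At the endpoints, smoothness in the scattering angle yields only half as much smoothness in $t$. The next two lemmas show that $q_h$ is smooth enough to compensate for this, with a small gain.

**Lemma 7.** *For $h\in\mathcal H_0$ we have $q_h=\sum_{j\ge0}q_{h,j}$ on $[0,4]$, where $q_{h,j}$ is a real polynomial of degree less than $2^{j+1}$. For $s\ge3$ and $h,h'\in\mathcal H_0$,*
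$$\max_{[0,4]}|q_{h,j}|\le C_s2^{-j(2s-3/4)}\|h\|_{H^s}^2,$$
$$\max_{[0,4]}|q_{h,j}-q_{h',j}|\le C2^{-21j/4}\big(\|h\|_{H^3}+\|h'\|_{H^3}\big)\|h-h'\|_{H^3}.$$

Choose real smooth functions $\chi_j$ equal to $1$ on $[0,4]$, supported in $[-4^{-j},4+4^{-j}]$, and satisfying $|\chi_j^{(i)}|\le C_i4^{ij}$.

**Lemma 8.** *If $q$ is a polynomial of degree less than $2^{j+1}$ and $s\ge2$, then*
$$\|\chi_jq\|_{H^s(\mathbb R)}\le C_s2^{j(2s-1)}\max_{[0,4]}|q| .$$

Lemmas 6–8 are proved in Section 9.

**Proposition 3.** *Let $h_0\in\mathcal H$ be smooth and vanish on $[-1,4]$. For all sufficiently small real $a$ there is a smooth $h_a\in\mathcal H_0$ such that $h_a=q_{h_a}$ on $[0,4]$ and*
$$\|h_a-ah_0\|_{H^s}\le C_{s,h_0}a^2\quad\text{for every }s.$$

*Proof.* Put $\Phi(h)=\sum_j\chi_jq_{h,j}$. Then $\Phi(h)=q_h$ on $[0,4]$. Since
$$2\big(s+\tfrac1{10}\big)-1-\big(2s-\tfrac34\big)=-\tfrac1{20},$$
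Lemmas 7 and 8 give
$$\|\Phi(h)\|_{H^{s+1/10}}\le C_s\|h\|_{H^s}^2,\qquad s\ge3,\quad h\in\mathcal H_0.\tag{5.4}$$
They also give
$$\|\Phi(h)-\Phi(h')\|_{H^3}\le C(\|h\|_{H^3}+\|h'\|_{H^3})\|h-h'\|_{H^3}.$$
For small $a$, the map $h\mapsto ah_0+\Phi(h)$ is thus a contraction of the ball $\|h\|_{H^3}\le2|a|\|h_0\|_{H^3}$ in $\mathcal H$. Let $h_a$ be its fixed point. On $[0,4]$ we have $h_a=\Phi(h_a)=q_{h_a}$.

Estimate (5.4) requires smallness only in $H^3$. Applying it successively for $s=3,\,3+\frac1{10},\,3+\frac2{10},\dots$, we obtain $\|h_a\|_{H^s}=O(|a|)$ and $\|\Phi(h_a)\|_{H^s}=O(a^2)$ for every $s$. $\square$

## 6. Approximate finding of $v$ from $f$ on $\mathcal M_E$, and its optimality

The reconstruction is
$$f\text{ on }\Gamma_{E,\rho}\ \xrightarrow{(3.1)}\ g\ \xrightarrow{(3.2)}\ u=R(g)\ \longrightarrow\ v_E(x)=\int_{\mathcal B_\rho}e^{-ipx}u(p)\,dp.\tag{6.1}$$

**Theorem 1.** *Let $d\ge2$, $\mu>d-2$, $v\in\mathcal V_N$, and let (2.7) hold. Let $u$ and $v_E$ be given by (6.1), where $1\le\rho\le2\sqrt E$. Then*
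$$|\hat v(p)-u(p)|\le CN^2\rho^{-\mu}\,b(\rho-|p|)\ln^2E,\qquad p\in\mathcal B_\rho.\tag{6.2}$$
*If $\rho=2\sqrt E$ and $0<\tau<1$, then*
$$|\hat v(p)-u(p)|\le C_\tau N^2E^{-(\mu+1-d/2)},\qquad|p|\le2\tau\sqrt E.\tag{6.3}$$
*If $\mu>d$, then*
$$\|v-v_E\|_{L^\infty}\le\frac{|\mathbb S^{d-1}|}{\mu-d}\,N\rho^{d-\mu}+CN^2\rho^{d-1-\mu}E^{-1/2}\ln^2E.\tag{6.4}$$

Estimates (6.2) and (6.3) are Proposition 2. For (6.4), integrate (1.2) outside $\mathcal B_\rho$ and (6.2) over $\mathcal B_\rho$, using $b(D)\le C\lambda^{-1}(1+D)^{d-1-\mu}$.

By Proposition 1 and (2.9), for fixed $N$ the orders in $E$ in Theorem 1 are reached after $\lceil(2\mu-d+2)/\sigma\rceil$ iterations. This number does not depend on $E$.

**Theorem 2.** *Under the assumptions of Theorem 1, let $\tilde u$ and $\tilde v_E$ be obtained from an arbitrary bounded function $\tilde g$ in place of $g$. Then*
$$\|u-\tilde u\|_\nu\le\big(1+CNE^{-\sigma/2}\big)\|g-\tilde g\|_\nu,\qquad0\le\nu\le\mu .$$
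*If $\mu>d$ and $\sup|g-\tilde g|\le\delta$, then*
$$\|v_E-\tilde v_E\|_{L^\infty}\le C\min\big(\rho^d\delta,\ N^{d/\mu}\delta^{1-d/\mu}\big).\tag{6.5}$$

The first assertion follows from (3.3) and (2.9). The second follows by integrating $|u-\tilde u|\le2\min(\delta,Nw_\mu)$ over $\mathcal B_\rho$.

**Theorem 3.** *Let $d\ge2$, and let $\varphi\in C_0^\infty(\mathbb R^d)$ be real and radial, with $\varphi=0$ on $\mathcal B_2$. For all sufficiently small real $a$ there is a real radial Schwartz potential $V_a$ with $f\equiv0$ on $\mathcal M_1$. The functions $\hat V_a$ are supported in a fixed ball. As $a\to0$,*
$$\hat V_a=a\varphi+O(a^2)\quad\text{in }C^n(\mathbb R^d)\text{ for every }n,\tag{6.6}$$
$$\hat V_a(k-l)=a^2\int\frac{\varphi(k-m)\varphi(m-l)}{m^2-1}\,dm+O(a^3)\quad\text{uniformly on }\mathcal M_1.\tag{6.7}$$
*In particular, if $\varphi\ne0$ and $a\neq0$ is small, then $EV_a(\sqrt E\,x)$ is a nonzero real Schwartz potential transparent at energy $E$.*

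To obtain Theorem 3, write $\varphi(p)=h_0(p^2)$ and $\hat V_a(p)=h_a(p^2)$, and apply Proposition 3 and (5.3). Formula (6.7) follows from $h_a=q_{h_a}$, (5.2) and Lemma 6. The last assertion follows from the scaling law
$$v(x)=\lambda^2V(\lambda x)\quad\Longrightarrow\quad\hat v(p)=\lambda^{2-d}\hat V(p/\lambda),\quad f_v(k,l)=\lambda^{2-d}f_V(k/\lambda,l/\lambda).\tag{6.8}$$

We now compare (6.1) with all possible methods. Define
$$\mathcal E_p(E)=\inf_{\mathcal A}\sup_{v\in\mathcal V_N}|\hat v(p)-\mathcal A(f)|,$$
$$\mathcal E(E,\delta)=\inf_{\mathcal A}\ \sup_{v\in\mathcal V_N,\ |\tilde f-f|\le\delta}\|v-\mathcal A(\tilde f)\|_{L^\infty}.$$
Here $f$ and $\tilde f$ are given on the whole of $\mathcal M_E$. The infima are over arbitrary maps $\mathcal A$, with values in $\mathbb C$ and $L^\infty$ respectively.

**Theorem 4.** *Fix $d\ge2$, $\mu>d-2$ and $N>0$. The following statements hold for $\mathcal V_N$ and also for its subclass of real potentials.*

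*(i) For all sufficiently large $E$, all $\tau<1$ and all $|p|\le2\tau\sqrt E$,*
$$cN^2E^{-(\mu+1-d/2)}\le\mathcal E_p(E)\le C_\tau N^2E^{-(\mu+1-d/2)}.$$

*(ii) If $\mu>d$, then*
$$\lim_{E\to\infty}E^{(\mu-d)/2}\,\mathcal E(E,0)=\frac{2^{d-\mu}|\mathbb S^{d-1}|}{\mu-d}\,N .$$

*(iii) If $\mu>d$, then for all sufficiently large $E$ and all $0\le\delta\le N$,*
$$c\le\frac{\mathcal E(E,\delta)}{NE^{-(\mu-d)/2}+N^{d/\mu}\delta^{1-d/\mu}}\le C .$$

*All the upper bounds are attained by (6.1) with $\rho=2\sqrt E$.*

**Corollary 1.** *Let $n>d\ge2$. For $v\in W^{n,1}(\mathbb R^d)$, procedure (6.1) with $\rho=2\sqrt E$ gives $\|v-v_E\|_{L^\infty}=O(E^{-(n-d)/2})$, uniformly on bounded sets. No method has worst-case error $o(E^{-(n-d)/2})$ on a ball about zero of real potentials in $W^{n,1}_s$, for any $s\ge0$.*

Theorem 4 and Corollary 1 are proved in Section 10.

Two questions are not settled here. We do not prove that (6.2) is sharp when $2\sqrt E-|p|=o(\sqrt E)$. We also do not know whether real transparent potentials in $d=3$ can decay like $\exp(-|x|^\kappa)$ with $0<\kappa<1$. Exponential decay is excluded by [No1].

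## 7. Proofs of Lemmas 1, 2, 3

*Proof of Lemma 1.* For $M\ge1$ put $\gamma_M=M^{d-1}/(M+\lambda)$. For all $y>0$,
$$\operatorname{meas}\{m:\ |m-a|\le M,\ |m^2-E|\le y\}\le Cy\gamma_M.\tag{7.1}$$
Indeed, for $y\le E/2$ the set lies in a shell of thickness $Cy/\lambda$, and it meets each sphere of that shell in area at most $C\min(M,\lambda)^{d-1}$. For $y>E/2$ its measure is at most $C\min(M,\sqrt y)^d$. Both bounds imply (7.1).

The whole ball $|m-a|\le M$ has measure $CM(M+\lambda)\gamma_M$. Decomposing dyadically in $|m^2-E|$, we obtain
$$\int_{|m-a|\le M}|K_\varepsilon|\,dm\le C\gamma_M\ln\frac{M(M+\lambda)}\varepsilon,\qquad\int_{|m-a|\le M}|L_s|\,dm\le C\gamma_M .$$
Multiply by $M^{-\mu}$ and sum over $M=2^j(1+D)$, $j\ge1$. We have $\sum M^{-\mu}\gamma_M\le Cb(D)$, which for $D=0$ gives the estimate for $L_s$.

For $M\le10\lambda$ the logarithm is at most $C\ln(E/\varepsilon)$. The terms with $M>10\lambda$ sum to at most $C\lambda^{d-2-\mu}\ln(E/\varepsilon)$, which is admissible by (2.4). This proves (2.6). $\square$

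*Proof of Lemma 2.* By Lemma 1, $[K]_\mu\le C\Lambda b(0)$. By (2.1), (2.5) and (2.7), the series for $F_u$ converges, $\|F_u\|_\mu\le2N$, and the bound for $S$ holds.

Furthermore, $(1-F_uK)u=F_u$ and $u'(1-KF_{u'})=F_{u'}$. Therefore
$$(1-F_uK)(u-u')(1-KF_{u'})=F_u-F_{u'}.$$
Expanding the left-hand side gives $|Q_u-Q_{u'}|\le S|u-u'|$. $\square$

*Proof of Lemma 3.* We proceed in three steps.

**Step 1.** For $k,l\in\mathbb R^d$ let
$$J(r)=\int_{\mathbb S^{d-1}}\hat v(k-r\omega)\,\hat v(r\omega-l)\,d\omega .$$
We claim that
$$|J(r)|\le CN^2,\qquad|J(r)-J(r')|\le CN^2|r-r'|^\alpha\qquad(r,r'\ge1,\ |r-r'|\le1).\tag{7.2}$$
Under (1.3b) this is immediate. Under (1.3a),
$$J(r)=(2\pi)^{-2d}\iint v(x)v(y)e^{i(kx-ly)}\,\psi_0(r|x-y|)\,dx\,dy,\qquad\psi_0(t)=\int_{\mathbb S^{d-1}}e^{it\omega_1}d\omega .$$
Since $d\ge2$, we have $|\psi_0(t)|+|\psi_0'(t)|\le C(1+t)^{-1/2}$. Hence
$$|\psi_0(rt)-\psi_0(r't)|\le C\min\big(t^{-1/2},\,t^{1/2}|r-r'|\big)\le C|r-r'|^{1/2},$$
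and (7.2) follows.

**Step 2.** We estimate $\hat vL_s\hat v$ for $0<s<1$. Where $||m|-\lambda|\ge1$, we have $|L_s|\le Cs|K_1|$. By Lemma 1, this region contributes at most $CN^2s$.

In the remaining region put $t=r^2-E$, where $r=|m|$. Its contribution is
$$-i\int_{1-2\lambda}^{1+2\lambda}\frac{s\,\Psi(t)}{(t-is)^2}\,dt,\qquad\Psi(t)=\tfrac12r^{d-2}J(r).$$
By (7.2), $|\Psi(0)|\le CN^2\lambda^{d-2}$ and $|\Psi(t)-\Psi(0)|\le CN^2\lambda^{d-2}|t|^\alpha$. The integral of $s(t-is)^{-2}$ over this interval is $O(s)$. It follows that
$$|\hat vL_s\hat v|\le CN^2\lambda^{d-2}s^\alpha.\tag{7.3}$$

Fix $\sigma'$ with $\sigma<\sigma'<\min(1,\mu-d+2)$. By (2.1), (2.5) and Lemma 1, we also have
$$|\hat vL_s\hat v|\le CN^2\lambda^{-\sigma'}w_\mu.\tag{7.4}$$
Choose $\theta>0$ so small that $\mu'=(1-\theta)\mu$ satisfies $\sigma<\mu'-d+2$, and that $(1-\theta)\sigma'-\theta(d-2)\ge\sigma$. Set $L_1:=K_1$. The weighted geometric mean of (7.3) and (7.4), together with Lemma 1 and (2.5) for $\mu'$, gives
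$$\|\hat vL_s\hat v\|_{\mu'}\le CN^2\lambda^{-\sigma}s^{\alpha\theta},\qquad[L_s]_{\mu'}\le C\lambda^{-\sigma},\qquad0<s\le1.\tag{7.5}$$
For $s=1$ the first bound follows from the second and (2.1).

**Step 3.** In the product $\hat vL_{s_1}\hat v\cdots L_{s_n}\hat v$, group the disjoint blocks $\hat vL_{s_j}\hat v$ with $j$ odd. By (7.5) and (2.1) for $\mu'$, the product is bounded by
$$N(CN\lambda^{-\sigma})^n\prod_{j\text{ odd}}s_j^{\alpha\theta}.$$
The same holds with $j$ even. Taking the geometric mean, with $\beta=\alpha\theta/2$, we get
$$|\hat vL_{s_1}\hat v\cdots L_{s_n}\hat v|\le N(CN\lambda^{-\sigma})^n\prod_{j=1}^ns_j^\beta.\tag{7.6}$$

Since $L_s=-s\,\partial_sK_s$ for $s<1$, we have $K_\varepsilon=\int_{[\varepsilon,1]}L_s\,d\omega_*(s)$, where $\omega_*$ is the measure $ds/s$ plus a unit mass at $s=1$. By (7.6), the product is absolutely integrable over $(0,1]^n$ with respect to $\omega_*^{\otimes n}$. This proves the existence of the limits, with independent parameters allowed.

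The part of the integral where some $s_j<\varepsilon$ is at most $nN(CN\lambda^{-\sigma})^n\varepsilon^\beta$. Summing over $n\ge1$ by means of (2.7), and taking $\varepsilon=e^{-\Lambda}$, we obtain the uniform convergence of (2.3) and the estimate (2.10). $\square$

## 8. Proofs of Lemmas 4 and 5

*Proof of Lemma 4.* Put $D=\rho-|k-l|$, and consider the measures $G(m-k)|K(m)|\,dm$ and $G(m'-l)|K(m')|\,dm'$. By Lemma 1 and (2.4), each has total mass at most $C\eta$. Each has mass at most $CN\Lambda b(D)$ at distance $\ge D/4$ from its centre, which is $k$ or $l$ respectively.

The three terms of $Sz$ are the integrals of $z(m-l)$, $z(k-m')$ and $z(m-m')$ against these measures. If each integration variable is at distance less than $D/4$ from its centre, the argument of $z$ lies in $\mathcal B_{\rho-D/2}$. There $X=0$ and $b_\rho\le b(D/2)\le Cb(D)$.

The remaining region has measure at most $CN\Lambda b(D)$ in the single integrals, and at most $C\eta N\Lambda b(D)$ in the double integral. On it we use $X\le1$ and $b_\rho\le b(0)$. Since $N\Lambda b(0)\le C\eta$, all three estimates follow. $\square$

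*Proof of Lemma 5.* By symmetry it suffices to treat the first term. There $m=l+\lambda r\omega$ with $r>2$ and $\omega\in\mathbb S^{d-1}$. For such $m$,
$$|m-k|\ge(1-\tau)\lambda r,\qquad m^2-E=Er\big(r-2+|\omega+l/\lambda|^2\big)>0 .$$
Hence the term is at most
$$C_\tau N\lambda^{d-2-2\mu}\int_2^\infty r^{d-2-2\mu}\int_{\mathbb S^{d-1}}\frac{d\omega}{r-2+|\omega+l/\lambda|^2}\,dr .$$
For $r\le3$ the inner integral is at most $C(r-2)^{-3/4}$, because $|\omega+l/\lambda|^{-1/2}$ is integrable on the sphere. For $r\ge3$ it is at most $C/r$. As $2\mu>d-2$, the outer integral converges. $\square$

## 9. Proofs of Lemmas 6, 7, 8

*Proof of Lemma 6.* The function $h(p^2)$ is supported in $\mathcal B_{\sqrt T}$, and its $C^2$ norm is at most $C\|h\|_{H^3}$. Split the integral defining $A_hU$ into the annulus $1/2\le|m|\le2$ and its complement.

The complement gives the convolution of $h(p^2)$ with a function of $L^2$ norm at most $C\|U\|_Y$. This convolution is in $L^2$, bounded and Lipschitz.

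On the annulus, the principal value integral of $\phi U/(m^2-1)$ is at most $C\|\phi\|_{C^1}\|U\|_Y$ for any $\phi\in C^1$. Taking $\phi=U_l$ and $\phi=U_l-U_{l'}$ shows that this part is bounded and Lipschitz in $l$. It vanishes for $|l|>\sqrt T+2$.

All these bounds are of the form $C\|h\|_{H^3}\|U\|_Y$, and together they control the norm in $Y$. The additional term in (5.1) is estimated like the annulus. $\square$

*Proof of Lemma 7.* Let $P_j$ act on each sphere $|m|=r$ as the orthogonal projection onto spherical harmonics of degrees $2^j-1,\dots,2^{j+1}-2$. It is a contraction of $Y$, and it is symmetric for $\langle\cdot,\cdot\rangle$. By the Funk–Hecke formula it commutes with $A_h$. We first prove that
$$\|P_jU_k\|_Y\le C_s2^{-j(s-3/8)}\|h\|_{H^s},\qquad|k|=1,\quad s\ge3.\tag{9.1}$$

Put $L=2^j$ and $I=[0,(\sqrt T+2)^2]$. There is a polynomial $\mathcal P$ of degree at most $L-2$ (zero if $j=0$) such that $z=h-\mathcal P$ satisfies the Jackson-type estimate
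$$\|z\|_{L^6(I)}+L^{-1}\|z'\|_{L^6(I)}\le C_sL^{1/3-s}\|h\|_{H^s}.\tag{9.2}$$
To see this, split $h$ into the parts with frequencies above and below $cL$. The first part satisfies (9.2), by the embedding $H^{1/3}(\mathbb R)\subset L^6(\mathbb R)$. The $i$-th derivative of the second part is bounded by $C(cL)^i\|h\|_{H^1}$. For small $c$, its Taylor polynomial of degree $L-2$ therefore approximates it in $C^1(I)$ with error at most $CL2^{-L}\|h\|_{H^1}$.

On each sphere $|m|=r$, the function $\mathcal P(|m-k|^2)$ is a polynomial of degree at most $L-2$ in $m$. So it is annihilated by $P_j$. Thus
$$P_jU_k=P_j\big[z(|\cdot-k|^2)\big]\quad\text{on }\mathcal B_{\sqrt T+1},$$
while $P_jU_k=0$ outside this ball. In particular, $\|P_jU_k\|_{L^2}\le C\|z\|_{L^6(I)}$.

For $1/2\le r\le2$, Hölder's inequality gives
$$\int_{\mathbb S^{d-1}}|z(|r\omega-k|^2)|^2d\omega=C\int_{-1}^1|z(r^2+1-2ry)|^2(1-y^2)^{(d-3)/2}dy\le C\|z\|_{L^6(I)}^2,$$
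because $(1-y^2)^{-3/4}$ is integrable. The derivative in $r$ is bounded in the same way in terms of $z'$.

So, as an $L^2(\mathbb S^{d-1})$-valued function of $r$, $P_jU_k$ has supremum at most $C_sL^{1/3-s}\|h\|_{H^s}$ and Lipschitz constant at most $C_sL^{4/3-s}\|h\|_{H^s}$. Interpolating, and using $\frac13+\frac1{24}=\frac38$, we obtain (9.1).

By (9.1), $U_k=\sum_jP_jU_k$ in $Y$. The properties of $P_j$ then give $q_h=\sum_jq_{h,j}$, where
$$q_{h,j}=\big\langle P_jU_l,\ (1+A_h)^{-1}P_jU_k\big\rangle.\tag{9.3}$$
By the Funk–Hecke formula, $P_jU_k$ is a sum of spherical harmonics in $k$ of degrees less than $2^{j+1}$. Since (9.3) is real and $O(d)$-invariant, it is a real polynomial of degree less than $2^{j+1}$ in $kl=1-t/2$.

The first estimate of the lemma follows from (9.1), applied to both factors in (9.3). The second follows from (9.1) with $s=3$, the linearity of $U_k$ and $A_h$ in $h$, and the resolvent identity. $\square$

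*Proof of Lemma 8.* Let $L=2^j$ and $\max_{[0,4]}|q|=1$. In the variable $t=2-2\cos\vartheta$, the function $q$ is a trigonometric polynomial of degree less than $2L$. Bernstein's inequality gives $|q|\le e^{2L|\operatorname{Im}\vartheta|}$ for complex $\vartheta$.

For $t\in\operatorname{supp}\chi_j$ put
$$r(t)=L^{-1}\big(\min(|t|,|t-4|)^{1/2}+L^{-1}\big).$$
On the complex disc of radius $r(t)$ about $t$ we have $|\operatorname{Im}\vartheta|\le C/L$. By Cauchy's estimates, $|q^{(i)}(t)|\le C_ir(t)^{-i}$.

The derivatives of $\chi_j$ are supported where $r(t)\le2L^{-2}$. Therefore $|(\chi_jq)^{(i)}|\le C_ir(t)^{-i}$. For integers $i\ge2$ this gives
$$\|\chi_jq\|_{H^i}^2\le C_iL^{2i}\int_0^3(\sqrt x+L^{-1})^{-2i}\,dx\le C_iL^{4i-2}.$$
Interpolation between consecutive integers completes the proof. $\square$

## 10. Proofs of Theorem 4 and Corollary 1

All the upper bounds follow from (6.3), (6.4) and (6.5) with $\rho=2\lambda$. For the lower bounds we use the standard observation that, if two admissible potentials are compatible with the same data, every method errs by at least half their difference on one of them.

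Take $\varphi$ as in Theorem 3, with $0\le\varphi(p)\le\theta|p|^{-\mu}$ for some $\theta<1$. Put
$$a=N\lambda^{d-2-\mu},\qquad v_\pm(x)=\lambda^2V_{\pm a}(\lambda x).$$
Since $\mu>d-2$, we have $a\to0$ as $E\to\infty$. By (6.8), both potentials are real and transparent at energy $E$. By (6.6),
$$\hat v_\pm(p)=\pm N\lambda^{-\mu}\big(\varphi(p/\lambda)+O(a)\big),\qquad\|v_\pm\|_{L^1}=O(N\lambda^{-\mu}),\tag{10.1}$$
and $\hat v_\pm$ is supported in a ball of radius $O(\lambda)$. Consequently
$$(1+|p|)^\mu|\hat v_\pm(p)|\le\theta N\Big(1+\frac1{2\lambda}\Big)^\mu+O(Na),$$
so $v_\pm\in\mathcal V_N$ for large $E$.

*Proof of (i).* Choose $\varphi>0$ on $3\le|p|\le7$. The integrand in (6.7) is nonnegative, since $|k-m|>2$ implies $|m|>1$. It is bounded below by a positive constant on $4\le|m|\le6$, uniformly on $\mathcal M_1$. For large $E$ and all $|p|\le2\lambda$ we therefore have
$$\hat v_+(p)\ge c\lambda^{2-d}a^2=cN^2\lambda^{d-2-2\mu}.$$
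The potentials $v_+$ and $0$ have the same data, which proves (i).

*Proof of (ii).* By (10.1),
$$v_+(0)-v_-(0)=2N\lambda^{d-\mu}\Big(\int\varphi\,dp+O(a)\Big).\tag{10.2}$$
Hence $\liminf\lambda^{\mu-d}\mathcal E(E,0)\ge N\int\varphi\,dp$. The supremum of $\int\varphi\,dp$ over the admissible $\varphi$ and $\theta$ is
$$\int_{|p|>2}|p|^{-\mu}dp=\frac{2^{d-\mu}|\mathbb S^{d-1}|}{\mu-d}.$$
This agrees with the upper bound (6.4).

*Proof of (iii).* Since $\mathcal E(E,\delta)\ge\mathcal E(E,0)$, part (ii) gives $\mathcal E(E,\delta)\ge cN\lambda^{d-\mu}$. This suffices when $\delta\le N\lambda^{-\mu}$.

Suppose that $N\lambda^{-\mu}<\delta\le N$. Put $M=(N/\delta)^{1/\mu}\ge1$ and
$$\hat v(p)=c_1\delta\,\phi(p/M),$$
where $\phi\not\equiv0$ is a fixed smooth radial function supported in $\mathcal B_1$, with $0\le\phi\le1$. For a small constant $c_1\le1/4$, the potential $v$ is real and belongs to $\mathcal V_N$. By (2.8) with $u'=0$ and $\nu=0$, and by (2.10),
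$$|f|\le2c_1\delta+CN^2e^{-\beta\Lambda}\le\delta$$
for large $E$. So the data $\tilde f=0$ are compatible with both $v$ and $0$. Finally, $v(0)=c\,\delta M^d=cN^{d/\mu}\delta^{1-d/\mu}$. Theorem 4 is proved. $\square$

*Proof of Corollary 1.* The upper bound is (6.4) with $\mu=n$ and $N=C\|v\|_{W^{n,1}}$.

For the lower bound take $\mu=n$ and a fixed admissible $\varphi\ne0$. By (6.6), for large $E$,
$$\|v_\pm\|_{W^{n,1}_s}\le\lambda^{2-d+n}\|V_{\pm a}\|_{W^{n,1}_s}\le C_{\varphi,s}N .$$
Choose $N$ so small that $v_\pm$ lie in the given ball, and apply (10.2). $\square$
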